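\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}
\usepackage[margin=3cm]{geometry}
\usepackage{hyperref}
\numberwithin{equation}{section}
\allowdisplaybreaks

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\E}{\mathbb{E}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\ii}{\mathrm{i}}
\newcommand{\dd}{\,\mathrm{d}}
\newcommand{\eps}{\varepsilon}
\newcommand{\Pf}{\operatorname{Pf}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\Ups}{\varUpsilon}

\begin{document}

\title[Half space KPZ equation and the orthogonal group]{The KPZ equation in half space: a short solution through averages over the orthogonal group}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the Fredholm pfaffian formula and of the Baik--Rains phase transition for the KPZ equation on the half line, both due to Imamura, Mucciconi and Sasamoto. The law of the first row of the half space $q$-Whittaker measure is written as an integral over the orthogonal group. This integral is a Gaussian average of zero temperature integrals, and so it expands in an explicit series. The even terms of the series solve the KPZ equation above the critical boundary parameter, and the odd terms solve it below. The free boundary Schur measure and the analytic continuation of Fredholm pfaffians are not needed.
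\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

\subsection{The KPZ equation on the half line}

The Cole--Hopf solution of the KPZ equation on the half line, started from the narrow wedge, is $\log\mathscr Z$, where
\begin{equation}\label{eq:SHE}
\begin{cases}
\partial_t\mathscr Z=\tfrac12\partial_x^2\mathscr Z+\mathscr Z\dot{\mathscr W},\qquad x\ge0,\ t>0,\\
\mathscr Z(x,0)=\delta_0(x),\qquad(\partial_x-\omega)\mathscr Z\big|_{x=0}=0,
\end{cases}
\end{equation}
and $\dot{\mathscr W}$ is space-time white noise. For every $\omega\in\R$ there is a unique mild solution, and it is positive \cite{Par19}. Its mean is the Robin heat kernel from $0$ to $x$.

The field $\mathscr Z$ is the partition function of a directed polymer near a wall, and Kardar \cite{Kar85} predicted that a sufficiently attractive wall pins the polymer. The replica method gave conjectural formulas for the law of $\mathscr Z(0,t)$ \cite{KLD20,DKLT20}, and the critical case $\omega=-\frac12$ was solved in \cite{BBCW18}. The general case was settled by Imamura, Mucciconi and Sasamoto in \cite[Theorems 1.3 and 1.7]{IMS22}. We give a new proof of these two theorems.

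\subsection{Fredholm pfaffian solution}

Set
\begin{equation}\label{eq:notation}
F_{t,\omega}(s)=\E\Big[e^{-e^{-s+t/24}\mathscr Z(0,t)}\Big],\qquad b=\big|\omega+\tfrac12\big|,\qquad G(Z)=e^{tZ^3/6-sZ}.
\end{equation}
Our formulas are built from the function
\begin{equation}\label{eq:Omega}
\Omega(Z_1,\dots,Z_k)=\prod_{l=1}^k\Gamma(2Z_l)\prod_{i<j}\frac{Z_i-Z_j}{Z_i+Z_j}\,\frac{\sin\pi(Z_i-Z_j)}{\sin\pi(Z_i+Z_j)}
\end{equation}
and from the integrals
\begin{equation}\label{eq:Tk}
T_k[G]=\frac1{k!}\int_{(d+\ii\R)^k}\Omega(Z_1,\dots,Z_k)\prod_{l=1}^kG(Z_l)\frac{\Gamma(b-Z_l)}{\Gamma(b+Z_l)}\frac{\dd Z_l}{2\pi\ii},\qquad T_0[G]=1.
\end{equation}
Vertical lines are oriented upward. To an antisymmetric kernel $K$ we attach the matrix kernel
\[
\mathscr L[K](X,Y)=\begin{pmatrix}K&-\partial_YK\\-\partial_XK&\partial_X\partial_YK\end{pmatrix}(X,Y).
\]
Fredholm pfaffians are recalled in Appendix~\ref{app:pf}.

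\begin{theorem}\label{thm:exact}
Let $t>0$, $s\in\R$, $\omega\ne-\frac12$ and $0<d<\min(\frac12,b)$. Then
\begin{equation}\label{eq:series}
F_{t,\omega}(s)=
\begin{cases}
\displaystyle\sum_{k\text{ even}}T_k[G]&\text{if }\omega>-\frac12,\\[3ex]
\displaystyle\frac1{G(b)}\sum_{k\text{ odd}}T_k[G]&\text{if }\omega<-\frac12.
\end{cases}
\end{equation}
For $\omega>-\frac12$ we also have
\begin{equation}\label{eq:pfaffian}
F_{t,\omega}(s)=\Pf\big[J-\mathscr L[K^{\mathrm{hs}}]\big]_{L^2(s,\infty)},
\end{equation}
where
\begin{multline*}
K^{\mathrm{hs}}(X,Y)=\iint_{(d+\ii\R)^2}\frac{\dd Z\dd W}{(2\pi\ii)^2}\,e^{\frac t6(Z^3+W^3)-ZX-WY}\\
\times\frac{\Gamma(b-Z)\Gamma(b-W)}{\Gamma(b+Z)\Gamma(b+W)}\,\Gamma(2Z)\Gamma(2W)\frac{\sin\pi(Z-W)}{\sin\pi(Z+W)}.
\end{multline*}
\end{theorem}

\begin{remark}
Formula \eqref{eq:pfaffian} is \cite[Theorem 1.3]{IMS22}. For $\omega<-\frac12$, that paper obtains a pfaffian multiplied by a matrix element of a resolvent, valid for large $s$. The second line of \eqref{eq:series} holds for all $s$.
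\end{remark}

\subsection{Limiting distribution and phase transition}

For $\xi\in(0,\infty]$ put
\[
\phi_\xi(\alpha)=\frac{\xi+\alpha}{\xi-\alpha}\,e^{\alpha^3/3},\qquad\text{with }\phi_\infty(\alpha)=e^{\alpha^3/3}.
\]
As in \cite{IMS22}, the Baik--Rains crossover distribution \cite{BR01b} is defined by
\[
F_{\mathrm{cross}}(r;\xi)=\Pf\big[J-\mathscr L[K^{\xi}]\big]_{L^2(r,\infty)},
\]
where, for $0<\delta<\xi$,
\[
K^\xi(X,Y)=\iint_{(\delta+\ii\R)^2}\frac{\dd\alpha\dd\beta}{(2\pi\ii)^2}\,\frac{\phi_\xi(\alpha)\phi_\xi(\beta)}{4\alpha\beta}\,\frac{\alpha-\beta}{\alpha+\beta}\,e^{-\alpha X-\beta Y}.
\]
We show in Section~\ref{sec:asymptotics} that $F_{\mathrm{cross}}(r;0):=\lim_{\xi\downarrow0}F_{\mathrm{cross}}(r;\xi)$ exists and is the GOE Tracy--Widom distribution. The value $\xi=\infty$ gives the GSE Tracy--Widom distribution.

\begin{theorem}\label{thm:transition}
Let $r\in\R$ and $\tau=(t/2)^{1/3}$.
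\begin{enumerate}
\item If $\omega=\omega(t)$ is bounded and $\tau(\omega+\frac12)\to\xi\in[0,\infty]$, then
\[
\lim_{t\to\infty}\mathbb P\left[\frac{\log\mathscr Z(0,t)+t/24}{\tau}\le r\right]=F_{\mathrm{cross}}(r;\xi).
\]
In particular, the limit is GSE for fixed $\omega>-\frac12$ and GOE for $\omega=-\frac12$.
\item If $\omega<-\frac12$ is fixed and $f_\omega=\frac1{24}-\frac{b^2}2$, then
\[
\lim_{t\to\infty}\mathbb P\left[\frac{\log\mathscr Z(0,t)+f_\omega t}{\sqrt{bt}}\le r\right]=\int_{-\infty}^r\frac{e^{-u^2/2}}{\sqrt{2\pi}}\dd u.
\]
\end{enumerate}
\end{theorem}

\begin{remark}
The constant printed in \cite[Theorem 1.7]{IMS22} is $\frac1{24}+\frac{b^2}2$. This is a misprint in a sign: the scaling of $s$ in the proof given there corresponds to our $f_\omega$.
\end{remark}

\subsection{Methods}

Like \cite{IMS22}, we start from the half space $q$-Whittaker measure. We reach \eqref{eq:SHE} through the same two limit theorems, one from \cite{BBC20} and one from \cite{Wu20}. Neither involves pfaffians. Everything else that we quote is classical. The proof has three steps.

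First, a $q$-Laplace transform of the first row is an integral over $O(m)$, which contains the factor $\prod_{i\le j}(1-qu_iu_j)^{-1}$ in the eigenvalues. Second, this factor is the exponential of a positive quadratic form in the traces $\tr U^n$, plus a linear term. Hence the integral is a Gaussian average of integrals $\int e^{\tr V(U)}\dd U$. Third, these last integrals have an exact expansion, whose Gaussian average is explicit and tends to \eqref{eq:series}. One inequality, Lemma~\ref{lem:bounds}, controls all the limits of this series.

Orthogonal matrices satisfy $\det(1-\gamma U)=\gamma^m\det(-U)\det(1-\gamma^{-1}U)$. This identity reflects the boundary parameter through its critical value and exchanges the even and odd terms. It is all that is needed to cross into the pinned phase.

\subsection{Comparison with earlier work}

The proof in \cite{IMS22} has the following ingredients:
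\begin{itemize}
\item an identity with the free boundary Schur measure, proved by the bijection of \cite{IMS21};
\item the pfaffian correlations of that measure after a random shift \cite{BBNV18}, and a rearrangement of the resulting Fredholm pfaffian;
\item a series of estimates on theta and $q$-Gamma functions;
\item for $\omega<-\frac12$, an analytic continuation through a number of poles that grows with $|\omega|$.
\end{itemize}
He and Wheeler \cite{HW25} replaced the bijection by a much shorter argument, based on contour integrals and an analysis of their residues. That argument concerns the first item only. We use none of the four.

Several of our ideas have precedents. At $q=0$, orthogonal integrals and the reflection of the boundary parameter go back to Baik and Rains \cite{BR01a,BR01b}. A type $D$ symmetry of this kind for $q>0$ is in \cite{HW25}. Proposition~\ref{prop:Om} is an integral form of the identity of \cite{IMS21}. It is close to the integral formulas of \cite{Ven12,RW21,HW25}, and we claim only its short proof. Lemma~\ref{lem:szego} is the orthogonal version \cite{BE09} of the Borodin--Okounkov identity \cite{BO00}. Murthy \cite{Mur22} combined a Gaussian (Hubbard--Stratonovich) average with that identity to expand unitary matrix integrals from gauge theory, and Section~\ref{sec:gauss} follows this idea.

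\subsection{Outline}

Section~\ref{sec:models} introduces the discrete models. Section~\ref{sec:orth} derives the series for the $q$-Whittaker measure. Theorem~\ref{thm:exact} is proved in Section~\ref{sec:formulas}, and Theorem~\ref{thm:transition} in Section~\ref{sec:asymptotics}. Appendix~\ref{app:pf} converts the series to Fredholm pfaffians, and Appendix~\ref{app:bounds} contains the estimates.

\section{The $q$-Whittaker measure and models in half space}\label{sec:models}

Throughout, $q=e^{-\eps}$ with $0<\eps\le1$, and $(a;q)_n=\prod_{j=0}^{n-1}(1-aq^j)$. As $\eps\to0$, the function
\[
\Gamma_q(X)=(1-q)^{1-X}\frac{(q;q)_\infty}{(q^X;q)_\infty}
\]
converges to $\Gamma(X)$, locally uniformly on $\re X>0$ \cite{And86}.

\subsection{Half space $q$-Whittaker measure}

Let $P_\mu(x;q,t)$ be the Macdonald polynomials \cite{Mac95}. A partition is \emph{even} if all its parts are even, and $\mu'$ is the transpose of $\mu$. Let $x$ be a finite list of positive numbers with $x_ix_j<1$ for $i\ne j$. The half space $q$-Whittaker measure \cite{BBC20} is the probability measure
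\begin{equation}\label{eq:measure}
\mathbb P_x(\mu)=\mathbf 1_{\mu'\text{ even}}\,\kappa_\mu P_\mu(x;q,0)\prod_{i<j}(x_ix_j;q)_\infty,\qquad\kappa_\mu=\prod_{i\ge1}\frac1{(q;q)_{\mu_i-\mu_{i+1}}}.
\end{equation}
The polynomials $P_\mu(x;q,0)$ have nonnegative coefficients. We study the observable
\[
\Phi_m(x)=\E_x\big[(q^{m+1-\mu_1};q)_\infty\big].
\]
The quantity being averaged lies in $[0,1]$. It equals $(q;q)_\infty/(q;q)_{m-\mu_1}$ if $\mu_1\le m$, and $0$ otherwise.

\subsection{Log Gamma polymer}

Fix $A_1,\dots,A_N>0$ and $\Ups>-\min_jA_j$. For $1\le j\le i\le N$, let $1/w_{ij}$ be independent Gamma variables, of shape $A_i+A_j$ if $j<i$ and $A_i+\Ups$ if $j=i$. The partition function $\mathsf Z_N$ is the sum of $\prod_{(i,j)\in\pi}w_{ij}$ over up-right paths $\pi$ from $(1,1)$ to $(N,N)$ that stay in $\{j\le i\}$. Write
\[
x_\Ups=(q^{A_1},\dots,q^{A_N},q^\Ups).
\]

\begin{proposition}[{\cite[Propositions 2.6, 4.24 and 6.27]{BBC20}}]\label{prop:BBC}
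Let $\Ups>0$ and $\mu\sim\mathbb P_{x_\Ups}$. As $\eps\to0$, the variable $\eps\mu_1-(2N-1)\log\eps^{-1}$ converges in law to $\log\mathsf Z_N$.
\end{proposition}

We use it in the following form.

\begin{lemma}\label{lem:qlimit}
Let $\Ups>-\min_jA_j$, $\varsigma\in\R$ and $\eps m=2N\log\eps^{-1}+\varsigma+O(\eps)$. Then, as $\eps\to0$,
\[
\Phi_m(x_\Ups)\longrightarrow\E\big[\exp(-e^{-\varsigma}\mathsf Z_N)\big].
\]
\end{lemma}

\begin{proof}
For $\Ups>0$ this follows from Proposition~\ref{prop:BBC}, because $(\eps y;q)_\infty\to e^{-y}$ locally uniformly in $y\ge0$. Both sides are holomorphic in $\re\Ups>-\min_jA_j$. Since $P_\mu$ has nonnegative coefficients,
\[
|\Phi_m(x_\Ups)|\le\prod_j\frac{\Gamma_q(A_j+\re\Ups)}{|\Gamma_q(A_j+\Ups)|}.
\]
This is locally bounded, uniformly for small $\eps$. Vitali's theorem gives the remaining values of $\Ups$.
\end{proof}

\subsection{Intermediate disorder limit}

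\begin{proposition}[{\cite[Theorem 5.1]{Wu20}, see also \cite[Section 5]{BC23}}]\label{prop:Wu}
Let $\omega\in\R$ and $t>0$. Take $\Ups=\omega+\frac12$, $A_j=A=\frac12+\sqrt M$ for all $j$, and $N=\lfloor Mt/2\rfloor+1$. As $M\to\infty$, the variable $M^N\mathsf Z_N$ converges in law to $\mathscr Z(0,t)$.
\end{proposition}

Normalizations differ in the literature, and ours is the one under which the means converge. For example, if $\omega=0$ then
\[
M^N\E\mathsf Z_N=\sqrt M\,4^{1-N}\binom{2N-2}{N-1}\longrightarrow\frac2{\sqrt{2\pi t}},
\]
which is the Neumann heat kernel at the origin.

The diagonal weights decrease stochastically as $\Ups$ grows. By Proposition~\ref{prop:Wu},
\begin{equation}\label{eq:monotone}
F_{t,\omega}(s)\text{ is nondecreasing in }\omega.
\end{equation}

\section{Averages over the orthogonal group}\label{sec:orth}

Haar measures have total mass one. The eigenvalues of $U\in O(m)$ are $u_1,\dots,u_m$, and as a multiset they are invariant under complex conjugation. For $e\in\{0,1\}$ define
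\begin{equation}\label{eq:Ie}
I_e(x)=\int_{O(m)}(\det U)^e\,\frac{\prod_i\det(1-x_iU)}{\prod_{i\le j}(1-qu_iu_j)}\dd U,\qquad
\mathcal N(x)=(q;q)_\infty\prod_{i<j}(x_ix_j;q)_\infty.
\end{equation}

\subsection{The first row as an orthogonal integral}

Let $H_\nu(z)=P_\nu(z_1,\dots,z_m;0,q)$ be the Hall--Littlewood polynomials, and let $s_\lambda$ be the Schur polynomials. We regard symmetric functions of $z$ as class functions on $U(m)$ and put
\[
\langle f,g\rangle=\int_{U(m)}\frac{f\,\bar g}{\prod_{i,j}(1-qz_i\bar z_j)}.
\]
We need four facts from \cite{Mac95}, found in VI.5, VI.9, III.5 Example 2, and VII.3:
\begin{gather}
\prod_{i,j}(1+x_iz_j)=\sum_{\mu:\,\mu_1\le m}P_\mu(x;q,0)H_{\mu'}(z),\label{eq:dualCauchy}\\
\langle H_{\mu'},H_{\lambda'}\rangle=\mathbf 1_{\mu=\lambda}\,\frac{\kappa_\mu}{(q;q)_{m-\mu_1}}\qquad(\mu_1,\lambda_1\le m),\label{eq:orth}\\
\sum_{\nu\text{ even}}H_\nu(z)=\prod_{i<j}(1-qz_iz_j)\sum_{\lambda\text{ even}}s_\lambda(z),\label{eq:Littlewood}\\
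\int_{O(m)}s_\lambda(U)\dd U=\mathbf 1_{\lambda\text{ even}}.\label{eq:spherical}
\end{gather}
Identity \eqref{eq:Littlewood} holds degree by degree. Since $(\det U)^2=1$ on $O(m)$, identity \eqref{eq:spherical} extends to all irreducible characters of $U(m)$, that is, to all $\lambda_1\ge\dots\ge\lambda_m$ in $\mathbb Z^m$.

\begin{proposition}\label{prop:Om}
For $m\ge1$ we have $\Phi_m(x)=\mathcal N(x)I_0(x)$.
\end{proposition}

\begin{proof}
For a symmetric polynomial $f$ set $\Lambda(f)=\sum_{\nu\text{ even}}\langle f,H_\nu\rangle$. The sum is finite, because polynomials of different degrees are orthogonal. Take $f=\prod_{i,j}(1-x_iz_j)$. By \eqref{eq:dualCauchy} and \eqref{eq:orth},
\[
\Lambda(f)=\sum_{\mu'\text{ even},\ \mu_1\le m}\frac{\kappa_\mu P_\mu(x;q,0)}{(q;q)_{m-\mu_1}}=\frac{\Phi_m(x)}{\mathcal N(x)}.
\]
Let $D=z_1\cdots z_m$. Multiplication by $D^{2n}$ is an isometry and sends $H_\nu$ to $H_{\nu+(2n,\dots,2n)}$. Hence $\Lambda(f)=\Lambda(D^{2n}f)$ for all $n\ge0$. Now \eqref{eq:Littlewood} gives
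\[
\Lambda(f)=\sum_{\substack{\lambda\in\mathbb Z^m\text{ even}\\ \lambda_1\ge\dots\ge\lambda_m\ge-2n}}\int_{U(m)}h\,\bar s_\lambda,\qquad h=f\,\frac{\prod_{i<j}(1-q\bar z_i\bar z_j)}{\prod_{i,j}(1-qz_i\bar z_j)}.
\]
The class function $h$ is smooth, so its character expansion converges absolutely and uniformly. Letting $n\to\infty$ and using \eqref{eq:spherical}, we get $\Lambda(f)=\int_{O(m)}h$. On $O(m)$ we may replace $\bar z$ by $z$ in both products, and then $h=f/\prod_{i\le j}(1-qu_iu_j)$.
\end{proof}

\subsection{An exact form of Szeg\H o's theorem}

From now on $m\ge2$ is even. We use the classical formula for moments of characteristic polynomials \cite[Section 4]{CFKRS03}. For generic complex $x_1,\dots,x_\ell$,
\begin{equation}\label{eq:CFKRS}
\int_{O(m)}(\det U)^e\prod_{i=1}^\ell\det(1-x_iU)\dd U=\sum_{\substack{I\subset\{1,\dots,\ell\}\\|I|\equiv e\bmod 2}}\ \prod_{i\in I}x_i^m\prod_{i<j}\frac1{1-\tilde x_i\tilde x_j}.
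\end{equation}
Here $\tilde x_i=x_i^{-1}$ for $i\in I$, and $\tilde x_i=x_i$ otherwise. Let $\iota_n$ be $1$ for even $n$ and $0$ for odd $n$.

\begin{lemma}\label{lem:szego}
Let $0<\eta<1$, and let $V(z)=\sum_{n\ge1}c_nz^n$ be analytic in a neighborhood of $|z|\le1/\eta$. Put $S(V)=\exp\sum_n(\frac n2c_n^2+\iota_nc_n)$. Then
\begin{multline}\label{eq:szego}
\int_{O(m)}(\det U)^ee^{\tr V(U)}\dd U\\
=S(V)\sum_{k\equiv e\bmod2}\frac1{k!}\oint_{|z_l|=\eta}\det\Big[\frac1{1-z_iz_j}\Big]_{i,j=1}^k\prod_{l=1}^kz_l^m\,e^{V(z_l)-V(1/z_l)}\frac{\dd z_l}{2\pi\ii z_l}.
\end{multline}
\end{lemma}

\begin{proof}
Suppose first that $e^{V(z)}=\prod_{i=1}^\ell(1-x_iz)$, with distinct $x_i$ and $0<|x_i|<\eta$. Then $S(V)=\prod_{i<j}(1-x_ix_j)^{-1}$. The only poles inside the contours are simple poles at the $x_i$. The Cauchy determinant is
\[
\det\Big[\frac1{1-z_iz_j}\Big]=\prod_i\frac1{1-z_i^2}\prod_{i<j}\frac{(z_i-z_j)^2}{(1-z_iz_j)^2},
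\]
so the $k$ variables must use distinct poles. The $k!$ residues that use a given set $I$ of poles each equal
\[
\prod_{i\in I}x_i^m\prod_{\substack{i<j\\i,j\in I}}(-x_ix_j)\prod_{i\in I,\ j\notin I}\frac{1-x_ix_j}{1-x_j/x_i}.
\]
This is the term $I$ of \eqref{eq:CFKRS} divided by $S(V)$.

For general $V$, the Taylor polynomials of $e^V$ converge uniformly on $|z|\le1/\eta$ and eventually have no zeros there. After a small perturbation they are of the form just treated. Both sides of \eqref{eq:szego} pass to the limit, because by Hadamard's inequality the $k$-th term is at most $C^kk^{k/2}/k!$.
\end{proof}

\subsection{The Gaussian average}\label{sec:gauss}

Put $y_n(Z)=q^{nZ}-q^{-nZ}$. For $|\re Z|<A$, define
\begin{equation}\label{eq:R}
R_A(Z)=\frac{\Gamma_q(A-Z)}{\Gamma_q(A+Z)}=(1-q)^{2Z}\exp\Big(-\sum_{n\ge1}\frac{q^{nA}\,y_n(Z)}{n(1-q^n)}\Big).
\end{equation}
Powers of $R_A$ are defined through this series. Let $g_1,g_2,\dots$ be independent centered Gaussian variables, with $g_n$ of variance $\sigma_n=q^n/(n(1-q^n))$. For $0<\re Z_l<\frac12$ set
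\begin{equation}\label{eq:Xi}
Y(Z)=\sum_{n\ge1}g_ny_n(Z),\qquad\Xi_\eps(Z_1,\dots,Z_k)=\det\Big[\frac\eps{1-q^{Z_i+Z_j}}\Big]\prod_{l=1}^kR_1(2Z_l)^{-1/2}e^{Y(Z_l)}.
\end{equation}
Summing the series for the covariance gives
\[
e^{\E[Y(Z)Y(W)]}=\frac{\Gamma_q(1+Z+W)\Gamma_q(1-Z-W)}{\Gamma_q(1+Z-W)\Gamma_q(1-Z+W)}.
\]
Therefore
\[
\E\,\Xi_\eps=\det\Big[\frac\eps{1-q^{Z_i+Z_j}}\Big]\prod_l\Gamma_q(1+2Z_l)\prod_{i<j}\frac{\Gamma_q(1+Z_i+Z_j)\Gamma_q(1-Z_i-Z_j)}{\Gamma_q(1+Z_i-Z_j)\Gamma_q(1-Z_i+Z_j)}.
\]
We now use $\Gamma(1+X)\Gamma(1-X)=\pi X/\sin\pi X$ and Cauchy's determinant
\begin{equation}\label{eq:Cauchy}
\det\Big[\frac1{Z_i+Z_j}\Big]=\prod_l\frac1{2Z_l}\prod_{i<j}\Big(\frac{Z_i-Z_j}{Z_i+Z_j}\Big)^2.
\end{equation}
They yield the pointwise limit
\begin{equation}\label{eq:XiLimit}
\lim_{\eps\to0}\E\,\Xi_\eps(Z_1,\dots,Z_k)=\Omega(Z_1,\dots,Z_k).
\end{equation}

\begin{proposition}\label{prop:qseries}
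Let $\Ups>-\min_jA_j$ and $b=|\Ups|$. Let $0<d\le\frac16$ with $d<\min(b,A_1,\dots,A_N)$. Define
\[
G_\eps(Z)=q^{mZ}(1-q)^{-2NZ}\prod_{j=1}^NR_{A_j}(Z)
\]
and
\[
T_k^\eps=\frac1{k!}\int_{(d+\ii[-\pi/\eps,\pi/\eps])^k}\E\,\Xi_\eps(Z_1,\dots,Z_k)\prod_{l=1}^kG_\eps(Z_l)R_b(Z_l)\frac{\dd Z_l}{2\pi\ii}.
\]
Then
\[
\Phi_m(x_\Ups)=\sum_{k\text{ even}}T_k^\eps\quad\text{if }\Ups>0,\qquad\qquad
\Phi_m(x_\Ups)=\frac1{G_\eps(b)}\sum_{k\text{ odd}}T_k^\eps\quad\text{if }\Ups<0.
\]
\end{proposition}

\begin{proof}
Let $p_n$ be the $n$-th power sum of the list $x_b=(q^{A_1},\dots,q^{A_N},q^b)$. Take independent Gaussian variables $c_n$, of mean $(\iota_nq^{n/2}-p_n)/n$ and variance $q^n/n$. Almost surely, $V(z)=\sum c_nz^n$ is analytic in a neighborhood of $|z|\le q^{-d}$. Since $\sum_{i\le j}(u_iu_j)^n=\frac12\big((\tr U^n)^2+\tr U^{2n}\big)$, we have
\[
\E\,e^{\tr V(U)}=\frac{\prod_{x\in x_b}\det(1-xU)}{\prod_{i\le j}(1-qu_iu_j)}.
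\]
So $I_e(x_b)$ is the expectation of \eqref{eq:szego}, with $\eta=q^d$.

The factor $S(V)$ only changes the Gaussian law. Completing the square in each $c_n$, we may replace $S(V)$ by the constant $C_0=\E S(V)$, provided that we also replace $c_n$ by
\[
-\frac{p_n}{n(1-q^n)}+\frac{\iota_nq^{n/2}}{n(1-q^{n/2})}+g_n.
\]
This can be done for all $n$ at once, and $C_0$ is finite, because $\E\,e^{nc_n^2/2+|c_n|}$ is finite and tends to $1$ geometrically. With the new coefficients and $z=q^Z$, formula \eqref{eq:R} gives
\[
z^me^{V(z)-V(1/z)}=G_\eps(Z)R_b(Z)\,R_1(2Z)^{-1/2}e^{Y(Z)}.
\]
The measure $\dd z/(2\pi\ii z)$ becomes $\eps\dd Z/(2\pi\ii)$. Lemma~\ref{lem:bounds} allows us to take the expectation inside the sum and the integrals. We obtain
\[
I_e(x_b)=C_0\sum_{k\equiv e\bmod2}T_k^\eps.
\]

The constant $C_0$ depends on neither $m$ nor $e$. To identify it, take $e=0$ and let $m\to\infty$. By Lemma~\ref{lem:bounds}, $|T_k^\eps|\le(Cq^{md})^k/k!$, so the sum tends to $1$. By Proposition~\ref{prop:Om}, $\mathcal N(x_b)I_0(x_b)=\Phi_m(x_b)\to1$. Thus $C_0=1/\mathcal N(x_b)$, which proves the case $\Ups=b$.

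Let now $\Ups=-b$. Since $m$ is even, $\det(1-q^{-b}U)=q^{-mb}\det U\det(1-q^bU)$. Hence $I_0(x_{-b})=q^{-mb}I_1(x_b)$, and
\[
\Phi_m(x_{-b})=q^{-mb}\,\frac{\mathcal N(x_{-b})}{\mathcal N(x_b)}\sum_{k\text{ odd}}T_k^\eps.
\]
The prefactor is $q^{-mb}\prod_j(q^{A_j-b};q)_\infty/(q^{A_j+b};q)_\infty=1/G_\eps(b)$.
\end{proof}

\section{Exact formulas for KPZ models}\label{sec:formulas}

We write $Z=d+\ii v$ for points of the contour.

\subsection{The Log Gamma polymer}

\begin{proposition}\label{prop:LG}
Let $\Ups>-\min_jA_j$, $b=|\Ups|$ and $\varsigma\in\R$. Let $\frac1{2N}<d\le\frac16$ with $d<\min(b,A_1,\dots,A_N)$, and put
\[
G_N(Z)=e^{-\varsigma Z}\prod_{j=1}^N\frac{\Gamma(A_j-Z)}{\Gamma(A_j+Z)}.
\]
Then $\E[\exp(-e^{-\varsigma}\mathsf Z_N)]$ equals $\sum_{k\text{ even}}T_k[G_N]$ if $\Ups>0$, and $G_N(b)^{-1}\sum_{k\text{ odd}}T_k[G_N]$ if $\Ups<0$.
\end{proposition}

\begin{proof}
In Proposition~\ref{prop:qseries}, choose an even $m$ with $\eps m=2N\log\eps^{-1}+\varsigma+O(\eps)$ and let $\eps\to0$. The left hand side converges by Lemma~\ref{lem:qlimit}. On the right, $G_\eps\to G_N$, and the integrands converge pointwise by \eqref{eq:XiLimit}.

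For $|v|\le\pi/\eps$ we have $|\sin(\eps v/2)|\ge\eps|v|/\pi$. So \eqref{eq:boundR} gives $|G_\eps(Z)R_b(Z)|\le C(1+v^2)^{-d(N+1)}$. Together with \eqref{eq:boundXi}, this bounds the $k$-th integrand by $C^k\prod_l(1+v_l^2)^{-dN}$, uniformly for small $\eps$. Since $2dN>1$, dominated convergence applies to the integrals and to the sum.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:exact}}

Assume first that $d\le\frac16$. Apply Proposition~\ref{prop:LG} with the parameters of Proposition~\ref{prop:Wu} and
\[
\varsigma=s-t/24-N\log M.
\]
As $M\to\infty$, the Laplace transform converges to $F_{t,\omega}(s)$.

Let $\psi=\Gamma'/\Gamma$. At $A=\frac12+\sqrt M$ we have
\[
\psi(A)=\tfrac12\log M+\frac1{24M}+O(M^{-2}),\qquad\psi''(A)\sim-\frac1M,
\]
and $\psi^{(4)}=O(M^{-2})$ within a bounded distance of $A$. By Taylor's formula, for fixed $Z$,
\[
\log G_N(Z)=-\varsigma Z-2N\psi(A)Z-\tfrac N3\psi''(A)Z^3+o(1)\longrightarrow-sZ+\tfrac t6Z^3=\log G(Z).
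\]
By \eqref{eq:bound0} and Bernoulli's inequality, when $dN\ge1$,
\[
|G_N(Z)|\le G_N(d)\Big(1+\frac{v^2}{A^2}\Big)^{-dN}\le G_N(d)\Big(1+\frac{dN}{A^2}v^2\Big)^{-1}.
\]
Since $N/A^2\to t/2$, the bounds \eqref{eq:bound0} dominate the $k$-th integrand by $C^k\prod_l(1+v_l^2)^{-5/6}$. This proves \eqref{eq:series} for $d\le\frac16$.

The integrand of $T_k[G]$ has no poles in the region $0<\re Z_l<\min(\frac12,b)$. It decays at a Gaussian rate there, because
\begin{equation}\label{eq:Gdecay}
|G(x+\ii v)|=G(x)e^{-txv^2/2}.
\end{equation}
So $T_k[G]$ does not depend on $d$, and \eqref{eq:series} holds in the stated range.

Finally, for even $k$, the product of sine ratios in \eqref{eq:Omega} is a pfaffian by \eqref{eq:Schur}. Apply Lemma~\ref{lem:pf} with
\[
\phi(Z)=e^{tZ^3/6}\,\Gamma(2Z)\frac{\Gamma(b-Z)}{\Gamma(b+Z)},\qquad Q(Z,W)=\frac{\sin\pi(Z-W)}{\sin\pi(Z+W)}.
\]
It shows that the $\ell$-th term of the Fredholm pfaffian \eqref{eq:pfaffian} is $T_{2\ell}[G]$. \qed

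\section{Asymptotic results: proof of Theorem~\ref{thm:transition}}\label{sec:asymptotics}

If $\mathcal G$ is an independent standard Gumbel variable, then
\[
F_{t,\omega}(s)=\mathbb P\big[\log\mathscr Z(0,t)+t/24+\mathcal G\le s\big].
\]
The variable $\mathcal G$ is negligible on the scales $\tau$ and $\sqrt t$, and the limits below are continuous in $r$. So it suffices to find the limit of $F_{t,\omega}(s)$.

\subsection{Tracy--Widom and crossover distributions}

For $0<\delta<\xi\le\infty$, set
\[
\mathcal T_k^\xi=\frac1{k!}\int_{(\delta+\ii\R)^k}\det\Big[\frac1{\alpha_i+\alpha_j}\Big]\prod_{l=1}^k\phi_\xi(\alpha_l)e^{-r\alpha_l}\frac{\dd\alpha_l}{2\pi\ii}.
\]
Lemma~\ref{lem:pf} with $Q(\alpha,\beta)=\frac{\alpha-\beta}{\alpha+\beta}$, together with \eqref{eq:Schur} and \eqref{eq:Cauchy}, gives
\begin{equation}\label{eq:crossSeries}
F_{\mathrm{cross}}(r;\xi)=\sum_{k\text{ even}}\mathcal T_k^\xi.
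\end{equation}
Let $B_r$ be the operator on $L^2(0,\infty)$ with kernel
\[
\mathrm{Ai}(x+y+r)=\int_{\delta+\ii\R}e^{\alpha^3/3-\alpha(x+y+r)}\frac{\dd\alpha}{2\pi\ii}.
\]
Inserting this integral in the Fredholm expansion gives $\det(1\pm B_r)=\sum_k(\pm1)^k\mathcal T_k^\infty$. By \cite{FS05}, with the GSE law normalized as in \cite{BR01b},
\[
F_{\mathrm{GOE}}(r)=\det(1-B_r),\qquad F_{\mathrm{GSE}}(r)=\tfrac12\big(\det(1+B_r)+\det(1-B_r)\big).
\]
In particular, $F_{\mathrm{cross}}(r;\infty)=F_{\mathrm{GSE}}(r)$.

\subsection{Convergence to the crossover distribution}

Let $s=\tau r$, and suppose that $b$ is bounded and $\tau b\to\xi\in(0,\infty]$. Fix $\delta=\min(1,\xi/2)$. In \eqref{eq:Tk}, take $d=\delta/\tau$ and $Z_l=\alpha_l/\tau$. Then $G(Z)=e^{\alpha^3/3-r\alpha}$, and pointwise
\[
\frac{\Gamma(b-Z)}{\Gamma(b+Z)}\to\frac{\xi+\alpha}{\xi-\alpha},\qquad\tau^{-k}\,\Omega(Z_1,\dots,Z_k)\to\det\Big[\frac1{\alpha_i+\alpha_j}\Big].
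\]
Write $\alpha_l=\delta+\ii y_l$. By \eqref{eq:bound0}, for large $t$ the rescaled integrand is at most $C^k\prod_l(1+y_l^2)e^{-\delta y_l^2}$. Thus $T_k[G]\to\mathcal T_k^\xi$, with a bound $C^k/k!$. Theorem~\ref{thm:exact} now gives
\begin{equation}\label{eq:twoSides}
F_{t,\omega}(\tau r)\longrightarrow
\begin{cases}
\sum_{k\text{ even}}\mathcal T_k^\xi&\text{if }\omega=-\frac12+b,\\[1ex]
e^{r\xi-\xi^3/3}\sum_{k\text{ odd}}\mathcal T_k^\xi&\text{if }\omega=-\frac12-b\text{ and }\xi<\infty.
\end{cases}
\end{equation}
By \eqref{eq:crossSeries}, the first line proves part (1) for $\xi\in(0,\infty]$. The same scaling in \eqref{eq:bound0} shows that $|\det[1/(\alpha_i+\alpha_j)]|\le\delta^{-k}$ when all $\re\alpha_l=\delta$.

\subsection{Convergence to the GOE distribution}

Let $0<\xi<\frac12$, and move the contours of $\mathcal T_k^\xi$ to $\re\alpha=1$, one at a time. By \eqref{eq:Cauchy}, the residue of one variable at $\xi$ contributes $e^{\xi^3/3-r\xi}$. It also multiplies the weight of each other variable by $\big(\frac{\xi-\alpha}{\xi+\alpha}\big)^2$, which removes its pole. Therefore
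\[
\mathcal T_k^\xi=\mathcal U_k(\xi)+e^{\xi^3/3-r\xi}\,\mathcal U_{k-1}(-\xi),
\]
where $\mathcal U_k(\zeta)$ is the integral defining $\mathcal T_k^\zeta$, taken on $\re\alpha=1$, and $\mathcal U_{-1}=0$.

For $|\zeta|<\frac12$ we have $|\mathcal U_k(\zeta)|\le C^k/k!$. As $\zeta\to0$, the ratio $\frac{\zeta+\alpha}{\zeta-\alpha}$ tends to $-1$, so $\mathcal U_k(\zeta)\to(-1)^k\mathcal T_k^\infty$. Hence, as $\xi\downarrow0$, both limits in \eqref{eq:twoSides} tend to
\[
\sum_{k\ge0}(-1)^k\mathcal T_k^\infty=F_{\mathrm{GOE}}(r).
\]
In particular, $F_{\mathrm{cross}}(r;0)=F_{\mathrm{GOE}}(r)$.

Suppose that $\tau(\omega+\frac12)\to0$. For every $\xi>0$, the parameter $\omega$ eventually lies between $-\frac12-\xi/\tau$ and $-\frac12+\xi/\tau$. By \eqref{eq:monotone}, all limit points of $F_{t,\omega}(\tau r)$ lie between the two limits in \eqref{eq:twoSides}. Letting $\xi\downarrow0$ proves part (1) for $\xi=0$.

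\subsection{Convergence to the Gaussian distribution}

Fix $\omega<-\frac12$ and $d=\min(\frac16,\frac b2)$, and put $s=\frac12b^2t+r\sqrt{bt}$.

For odd $k$, expand the product of sine ratios in $T_k[G]$ by \eqref{eq:SchurOdd}. By antisymmetry, the $k$ terms give the same integral. In each of them one variable, which we call $W$, is absent from the sines. Theorem~\ref{thm:exact} becomes
\begin{equation}\label{eq:oneVar}
F_{t,\omega}(s)=\int_{d+\ii\R}\frac{G(W)}{G(b)}\,\frac{\Gamma(2W)\Gamma(b-W)}{\Gamma(b+W)}\,\Psi(W)\frac{\dd W}{2\pi\ii},
\end{equation}
where
\[
\Psi(W)=\sum_{k\text{ even}}T_k[G_W],\qquad G_W(Z)=G(Z)\,\frac{W-Z}{W+Z}.
\]
For $\re W\ge d$ and $\re Z=d$, we have $|\frac{W-Z}{W+Z}|\le1+|Z|/d$. By \eqref{eq:bound0} and \eqref{eq:Gdecay}, the function $\Psi$ is analytic on $\re W\ge d$, and for $t\ge1$ it satisfies
\[
|\Psi(W)-1|\le e^{CG(d)}-1,
\]
with $C$ independent of $t$ and $W$. This bound also justifies the exchange of sum and integral in \eqref{eq:oneVar}. Since $d<b$, we have $G(d)\to0$. So $\Psi\to1$ uniformly.

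The integrand of \eqref{eq:oneVar} has no poles in $d\le\re W<b$. We move the contour to $W=b-w/\sqrt{bt}$, with $w=1+\ii y$. For fixed $w$,
\[
\frac{G(W)}{G(b)}\to e^{w^2/2+rw},\qquad\frac1{\sqrt{bt}}\,\frac{\Gamma(2W)\Gamma(b-W)}{\Gamma(b+W)}\to\frac1w.
\]
For large $t$, the first expression is at most $Ce^{-y^2/4}$ in modulus, by \eqref{eq:Gdecay}. The second is bounded, by \eqref{eq:bound0} and $|\Gamma(2W)|\le\Gamma(2\re W)$. Therefore
\[
\lim_{t\to\infty}F_{t,\omega}(s)=\int_{1+\ii\R}e^{w^2/2+rw}\frac{\dd w}{2\pi\ii w}=\int_{-\infty}^r\frac{e^{-u^2/2}}{\sqrt{2\pi}}\dd u.
\]
This proves part (2). \qed

\appendix

\section{Fredholm pfaffians}\label{app:pf}

For an antisymmetric $2\times2$ matrix kernel $L$, the Fredholm pfaffian is
\[
\Pf[J-L]_{L^2(s,\infty)}=\sum_{\ell\ge0}\frac{(-1)^\ell}{\ell!}\int_{(s,\infty)^\ell}\Pf\big[L(X_i,X_j)\big]_{i,j=1}^\ell\dd X_1\cdots\dd X_\ell.
\]
Put $Q_{ij}=\frac{x_i-x_j}{x_i+x_j}$. Schur's identity \cite[III.8]{Mac95} states that
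\begin{equation}\label{eq:Schur}
\prod_{1\le i<j\le k}Q_{ij}=\Pf[Q_{ij}]_{i,j=1}^k\qquad(k\text{ even}).
\end{equation}
Adding a last variable equal to $0$ and expanding along the last column gives
\begin{equation}\label{eq:SchurOdd}
\prod_{1\le i<j\le k}Q_{ij}=\sum_{l=1}^k(-1)^{l-1}\prod_{\substack{i<j\\i,j\ne l}}Q_{ij}\qquad(k\text{ odd}).
\end{equation}
The choice $x_i=\tan\pi Z_i$ gives $Q_{ij}=\sin\pi(Z_i-Z_j)/\sin\pi(Z_i+Z_j)$.

The next lemma is an instance of de Bruijn's argument \cite{dB55}.

\begin{lemma}\label{lem:pf}
Let $d>0$. On $d+\ii\R$, let $\phi$ be continuous with Gaussian decay, and let $Q(Z,W)=-Q(W,Z)$ be continuous with at most exponential growth. Put
\[
K(X,Y)=\iint_{(d+\ii\R)^2}\phi(Z)\phi(W)Q(Z,W)e^{-ZX-WY}\frac{\dd Z\dd W}{(2\pi\ii)^2}.
\]
Then the series $\Pf[J-\mathscr L[K]]_{L^2(s,\infty)}$ converges absolutely, and its $\ell$-th term is
\[
\frac1{(2\ell)!}\int_{(d+\ii\R)^{2\ell}}\Pf\big[Q(Z_i,Z_j)\big]\prod_{i<j}\frac{Z_i-Z_j}{Z_i+Z_j}\prod_{l=1}^{2\ell}\phi(Z_l)e^{-sZ_l}\frac{\dd Z_l}{2\pi\ii}.
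\]
\end{lemma}

\begin{proof}
The entries of $\mathscr L[K]$ are $O(e^{-d(X+Y)})$, so Hadamard's inequality gives absolute convergence. Expand the pfaffian over matchings and give each row its own integration variable. We get
\[
\Pf\big[\mathscr L[K](X_i,X_j)\big]=\int\Pf\big[Q(Z_i,Z_j)\big]\prod_{i=1}^\ell Z_{2i}\,e^{-(Z_{2i-1}+Z_{2i})X_i}\prod_{l=1}^{2\ell}\phi(Z_l)\frac{\dd Z_l}{2\pi\ii}.
\]
Integration over the $X_i$ turns the middle product into $e^{-s\sum_lZ_l}\prod_iZ_{2i}/(Z_{2i-1}+Z_{2i})$. The first pfaffian is antisymmetric in the $Z_l$. So we may replace this last product by its antisymmetrization, which is
\[
\frac{\ell!}{(2\ell)!}\Pf\Big[\frac{Z_j-Z_i}{Z_i+Z_j}\Big]=\frac{(-1)^\ell\,\ell!}{(2\ell)!}\prod_{i<j}\frac{Z_i-Z_j}{Z_i+Z_j}.\qedhere
\]
\end{proof}

\section{Estimates}\label{app:bounds}

The point of the second bound below is that its right hand side is a product over single variables. The Gaussian field alone would give a factor $e^{Ck^2}$, but the repulsion in the Cauchy determinant absorbs it.

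\begin{lemma}\label{lem:bounds}
Let $Z=d+\ii v$ and $Z_l=d+\ii v_l$. For $0<d<A$,
\begin{equation}\label{eq:boundR}
|R_A(Z)|\le R_A(d)\Big(1+\frac{\sin^2(\eps v/2)}{\sinh^2(\eps A/2)}\Big)^{-d}.
\end{equation}
For $0<d\le\frac16$ and $0<\eps\le1$,
\begin{equation}\label{eq:boundXi}
\E\,|\Xi_\eps(Z_1,\dots,Z_k)|\le d^{-k}\prod_{l=1}^k(1+16v_l^2)^d.
\end{equation}
Consequently, in the same respective ranges of $d$,
\begin{equation}\label{eq:bound0}
\Big|\frac{\Gamma(A-Z)}{\Gamma(A+Z)}\Big|\le\frac{\Gamma(A-d)}{\Gamma(A+d)}\Big(1+\frac{v^2}{A^2}\Big)^{-d},\qquad|\Omega(Z_1,\dots,Z_k)|\le d^{-k}\prod_{l=1}^k(1+16v_l^2)^d.
\end{equation}
\end{lemma}

\begin{proof}
We use twice that $\sinh(\lambda y)\le\lambda\sinh y$ for $0\le\lambda\le1$ and $y\ge0$.

\emph{One variable factors.} By \eqref{eq:R},
\begin{equation}\label{eq:logR}
\log\frac{R_A(d)}{|R_A(Z)|}=\sum_{n\ge1}\frac{q^{nA}}n\,\frac{2\sinh(n\eps d)}{1-q^n}\,(1-\cos n\eps v).
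\end{equation}
We also have
\begin{equation}\label{eq:logSum}
\sum_{n\ge1}\frac{q^{nA}}n(1-\cos n\eps v)=\frac12\log\Big(1+\frac{\sin^2(\eps v/2)}{\sinh^2(\eps A/2)}\Big).
\end{equation}
The middle fraction in \eqref{eq:logR} is at least $2d$, and \eqref{eq:boundR} follows.

Now let $d\le\frac16$, and apply \eqref{eq:logR} to $R_1(2Z)$. The coefficients satisfy
\[
q^n\,\frac{2\sinh(2n\eps d)}{1-q^n}=q^{n/2}\,\frac{\sinh(2n\eps d)}{\sinh(n\eps/2)}\le4d\,q^{n/2}.
\]
Moreover $R_1(2d)\ge1$, because $\Gamma_q$ is log-convex and $\Gamma_q(1)=\Gamma_q(2)=1$. So \eqref{eq:logSum}, with $A=\frac12$ and $2v$ in place of $v$, gives
\begin{equation}\label{eq:b1}
|R_1(2Z)|^{-1/2}\le(1+16v^2)^d.
\end{equation}

\emph{The determinant.} Put $z_l=q^{Z_l}$, $\rho=q^{2d}$ and $\theta_{ij}=\eps(v_i-v_j)$. The entry $1/(1-z_iz_j)$ is the scalar product of the sequences $(z_i^n)_{n\ge0}$ and $(\bar z_j^n)_{n\ge0}$. The Cauchy--Schwarz inequality for Gram determinants gives
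\begin{equation}\label{eq:b2}
\Big|\det\Big[\frac1{1-z_iz_j}\Big]\Big|\le\det\Big[\frac1{1-z_i\bar z_j}\Big]=\frac1{(1-\rho)^k}\prod_{i<j}(1-a_{ij}),\qquad a_{ij}=\frac{(1-\rho)^2}{|1-\rho e^{\ii\theta_{ij}}|^2}.
\end{equation}
Here we used $|1-\rho e^{\ii\theta}|^2=(1-\rho)^2+\rho|1-e^{\ii\theta}|^2$. The same identity, with $\rho^2$ in place of $\rho$, shows that
\begin{equation}\label{eq:ratio}
\Big|\frac{1-\rho^2e^{\ii\theta_{ij}}}{1-\rho e^{\ii\theta_{ij}}}\Big|^2=(1+\rho)^2a_{ij}+\rho(1-a_{ij})\le1+3a_{ij}.
\end{equation}

\emph{The Gaussian factor.} We have $\re y_n(Z)=-2\sinh(n\eps d)\cos(n\eps v)$. With $x=n\eps$,
\[
2\sigma_n\sinh^2(dx)=\frac{\rho^n-\rho^{2n}}n\;e^{(3d-\frac12)x}\,\frac{\sinh(dx)}{2\sinh(x/2)}\le d\;\frac{\rho^n-\rho^{2n}}n.
\]
Therefore
\begin{align}
\E\,\Big|\prod_le^{Y(Z_l)}\Big|&=\exp\Big(\sum_n2\sigma_n\sinh^2(n\eps d)\Big(\sum_l\cos n\eps v_l\Big)^2\Big)\notag\\
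&\le\exp\Big(d\sum_n\frac{\rho^n-\rho^{2n}}n\Big|\sum_le^{\ii n\eps v_l}\Big|^2\Big)\notag\\
&=\prod_{i,j}\Big|\frac{1-\rho^2e^{\ii\theta_{ij}}}{1-\rho e^{\ii\theta_{ij}}}\Big|^d\le2^{dk}\prod_{i<j}(1+3a_{ij})^d,\label{eq:b3}
\end{align}
where the last step uses \eqref{eq:ratio}.

\emph{Conclusion.} Multiply \eqref{eq:b1}, \eqref{eq:b2} and \eqref{eq:b3}. Each pair $i<j$ contributes
\[
(1-a_{ij})(1+3a_{ij})^d\le(1-a_{ij})(1+3d\,a_{ij})\le1.
\]
Each variable contributes $(1+16v_l^2)^d$ times the constant $2^d\eps/(1-\rho)\le2^de^{2d}/(2d)\le1/d$. This proves \eqref{eq:boundXi}. Letting $\eps\to0$ in \eqref{eq:boundR} and \eqref{eq:boundXi}, and using \eqref{eq:XiLimit}, we obtain \eqref{eq:bound0}.
\end{proof}

\begin{thebibliography}{CFKRS03}

\bibitem[And86]{And86} G.~Andrews. \emph{$q$-Series: their development and application in analysis, number theory, combinatorics, physics and computer algebra}. CBMS Regional Conference Series 66, AMS, 1986.

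\bibitem[BBC20]{BBC20} G.~Barraquand, A.~Borodin and I.~Corwin. Half-space Macdonald processes. \emph{Forum Math. Pi} 8:e11, 2020.

\bibitem[BBCW18]{BBCW18} G.~Barraquand, A.~Borodin, I.~Corwin and M.~Wheeler. Stochastic six-vertex model in a half-quadrant and half-line open asymmetric simple exclusion process. \emph{Duke Math. J.} 167:2457--2529, 2018.

\bibitem[BBNV18]{BBNV18} D.~Betea, J.~Bouttier, P.~Nejjar and M.~Vuleti\'c. The free boundary Schur process and applications I. \emph{Ann. Henri Poincar\'e} 19:3663--3742, 2018.

\bibitem[BC23]{BC23} G.~Barraquand and I.~Corwin. Stationary measures for the log-gamma polymer and KPZ equation in half-space. \emph{Ann. Probab.} 51, 2023. arXiv:2203.11037.

\bibitem[BE09]{BE09} E.~Basor and T.~Ehrhardt. Determinant computations for some classes of Toeplitz--Hankel matrices. \emph{Oper. Matrices} 3, 2009.

\bibitem[BO00]{BO00} A.~Borodin and A.~Okounkov. A Fredholm determinant formula for Toeplitz determinants. \emph{Integral Equations Operator Theory} 37:386--396, 2000.

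\bibitem[BR01a]{BR01a} J.~Baik and E.~M.~Rains. Algebraic aspects of increasing subsequences. \emph{Duke Math. J.} 109:1--65, 2001.

\bibitem[BR01b]{BR01b} J.~Baik and E.~M.~Rains. The asymptotics of monotone subsequences of involutions. \emph{Duke Math. J.} 109:205--281, 2001.

\bibitem[CFKRS03]{CFKRS03} J.~B.~Conrey, D.~W.~Farmer, J.~P.~Keating, M.~O.~Rubinstein and N.~C.~Snaith. Autocorrelation of random matrix polynomials. \emph{Comm. Math. Phys.} 237:365--395, 2003.

\bibitem[dB55]{dB55} N.~G.~de Bruijn. On some multiple integrals involving determinants. \emph{J. Indian Math. Soc.} 19:133--151, 1955.

\bibitem[DKLT20]{DKLT20} J.~De Nardis, A.~Krajenbrink, P.~Le Doussal and T.~Thiery. Delta-Bose gas on a half-line and the KPZ equation: boundary bound states and unbinding transitions. \emph{J. Stat. Mech.} 043207, 2020.

\bibitem[FS05]{FS05} P.~L.~Ferrari and H.~Spohn. A determinantal formula for the GOE Tracy--Widom distribution. \emph{J. Phys. A} 38:L557--L561, 2005.

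\bibitem[HW25]{HW25} J.~He and M.~Wheeler. Free boundary $q$-Whittaker and Hall--Littlewood processes. arXiv:2512.02267, 2025.

\bibitem[IMS21]{IMS21} T.~Imamura, M.~Mucciconi and T.~Sasamoto. Skew RSK dynamics: Greene invariants, affine crystals and applications to $q$-Whittaker polynomials. arXiv:2106.11922, 2021.

\bibitem[IMS22]{IMS22} T.~Imamura, M.~Mucciconi and T.~Sasamoto. Solvable models in the KPZ class: approach through periodic and free boundary Schur measures. arXiv:2204.08420, 2022.

\bibitem[Kar85]{Kar85} M.~Kardar. Depinning by quenched randomness. \emph{Phys. Rev. Lett.} 55:2235--2238, 1985.

\bibitem[KLD20]{KLD20} A.~Krajenbrink and P.~Le Doussal. Replica Bethe Ansatz solution to the Kardar--Parisi--Zhang equation on the half-line. \emph{SciPost Phys.} 8:035, 2020.

\bibitem[Mac95]{Mac95} I.~G.~Macdonald. \emph{Symmetric functions and Hall polynomials}. Second edition, Oxford University Press, 1995.

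\bibitem[Mur22]{Mur22} S.~Murthy. Unitary matrix models, free fermion ensembles, and the giant graviton expansion. arXiv:2202.06897, 2022.

\bibitem[Par19]{Par19} S.~Parekh. The KPZ limit of ASEP with boundary. \emph{Comm. Math. Phys.} 365:569--649, 2019.

\bibitem[RW21]{RW21} E.~M.~Rains and S.~O.~Warnaar. Bounded Littlewood identities. \emph{Mem. Amer. Math. Soc.} 270, 2021.

\bibitem[Ven12]{Ven12} V.~Venkateswaran. Vanishing integrals for Hall--Littlewood polynomials. \emph{Transform. Groups} 17, 2012.

\bibitem[Wu20]{Wu20} X.~Wu. Intermediate disorder regime for half-space directed polymers. \emph{J. Stat. Phys.} 181:2372--2403, 2020.

\end{thebibliography}

\end{document}
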